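\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Onset and Finite Amplitude Oscillation of Vocal Folds in a Continuum Fluid Dynamic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voiced sound begins when air flow destabilizes the vocal folds. Xin, Hyman and Qi modeled this by quasi-one-dimensional gas dynamics coupled to a damped wave equation, and stated a sufficient condition for neutral Fourier modes. We show that their condition results from a lost derivative, and that such modes do not exist at the Mach numbers of speech. We then pose the model on a finite glottis that is short compared with the wavelength of sound. We prove that the flat fold is spectrally stable at all lung pressures below a threshold, which we give explicitly to leading order, and unstable just above it. Classical periodic solutions of the nonlinear system bifurcate there. We also construct periodic solutions of any amplitude short of closure, with an explicit law relating damping to amplitude, for a set of fold tensions whose measure is computed exactly. The mucosal wave delay postulated in Titze's model is derived from the equations.
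\end{abstract}

\section{Introduction}

The vocal folds vibrate once the lung pressure exceeds a critical value. A model of phonation should predict that value, and should have sustained oscillations among its solutions.

The classical answers come from lumped models. Ishizaka and Flanagan \cite{IF} represent a fold by two masses. Titze \cite{Ti} uses one mass and postulates a surface wave, so that the glottal exit lags the entrance by a given time $T$. For a rectangular glottis of half width $h_0$ and damping $\alpha$, his threshold lung pressure is
\begin{equation}
P_s=\alpha h_0/T. \label{titze}
\end{equation}
Lucero and Koenig \cite{LK} extended the analysis to delays that are not small. In these models the shape of the fold is prescribed up to one or two numbers.

Xin, Hyman and Qi \cite{XHQ} let the cross section $A(x,t)$, $-L\le x\le L$, be a continuous unknown. With constant coefficients and no air viscosity, their system consists of:

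\noindent $\bullet$ the balance of mass and momentum for the air,
\begin{equation}
(\rho A)_t+(\rho uA)_x=0,\qquad u_t+uu_x=-\frac{p_x}{\rho}+\theta\frac{uA_t}{A},\qquad p=p_0(\rho/\rho_0)^\gamma; \label{air}
\end{equation}
\noindent $\bullet$ the motion of the fold cover,
\begin{equation}
mA_{tt}=\sigma A_{xx}-\alpha A_t-\beta(A-A_0)+S(p-p_0). \label{cover}
\end{equation}
Here $\gamma>1$, and the mass $m$, tension $\sigma$, damping $\alpha$, stiffness $\beta$ and shape factor $S$ are positive. The model of \cite{XHQ} has $\theta=1$, and ordinary duct flow has $\theta=0$. We allow any $\theta\in[0,1]$.

The main result of \cite{XHQ}, Proposition 3.1 there, is a sufficient condition for the linearized system to have a neutral oscillatory Fourier mode. It does not address boundary conditions, the rest of the spectrum, or the nonlinear equations. We show in section 3 that it is also incorrect as stated. The sequel \cite{LQX} simulates a two mass version of the model and leaves thresholds to future work.

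For other continuum models, Zhang, Neubauer and Berry \cite{ZNB} found numerically that onset comes from the synchronization of two eigenmodes. Mandre and Mahadevan \cite{MM} explained flutter asymptotically by such a resonance. Self-excited channel flows have been studied by computation and formal expansion, see \cite{SWJ}, \cite{AD}. Rigorous Hopf bifurcation results are available for semilinear hyperbolic systems \cite{KR} and for a rigid body in a viscous stream \cite{BGG}, and there is a center manifold theorem for hyperbolic equations \cite{Re}. These results take the spectral picture as a hypothesis and are local in amplitude. We know of no earlier proof of a threshold, or of a self-sustained oscillation, for (\ref{air})--(\ref{cover}).

The conditions for the air at the two ends of the reduced system are left open in \cite{XHQ}. We take those underlying (\ref{titze}): the stagnation pressure at $x=-L$ is $p_0+P_s$, and $p=p_0$ at $x=L$. For the fold we take $A_x(\pm L,t)=0$, as in section 4 of \cite{XHQ}. The flat fold $(\rho,u,A)=(\rho_0,U,A_0)$ is then a steady state. Its Mach number $M=U/c_0$, where $c_0^2=\gamma p_0/\rho_0$, is an increasing function of $P_s$. Our small parameter is
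\[
\eps=\frac{2L}{c_0}\sqrt{\beta/m}.
\]
It is below $0.01$ for a glottis of length $0.225$ cm \cite{LQX} vibrating at 100--200 Hz. The results are as follows.

\begin{enumerate}
\item {\it Sharp onset} (Proposition \ref{onset}). Put $q=\rho_0U^2/(1-M^2)$ and $q_c=\pi^2\sigma A_0/(4L^2S)$. Up to $O(\eps)$, the flat fold first loses stability at the unique root with $0<q<q_c$ of
\begin{equation}
\alpha=\frac{8LS\rho_0U}{\pi^2A_0(1-M^2)}\left[\frac{(1+\theta)q}{q_c-q}-\frac{1+M^2}{1-M^2}\right]. \label{main}
\end{equation}
\item {\it Bifurcation} (Proposition \ref{hopf}). Classical periodic solutions of the nonlinear system bifurcate at this threshold.
\item {\it Finite amplitude} (Proposition \ref{large}). For every $b\in(0,1)$, and an explicit set of tensions of positive measure, there are periodic solutions with $A/A_0=1+b\cos\omega t+O(\eps)$. The damping that the flow overcomes is given by (\ref{D}).
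\end{enumerate}
All three require $\eps$ to be sufficiently small, and we do not quantify how small. We do not determine the direction of the first bifurcation or the stability of the periodic solutions. Collision of the folds and flow separation inside the glottis are not modeled.

Section 2 scales the equations and solves for the air flow under a given periodic wall motion. Section 3 contains the linear analysis. Sections 4 and 5 construct the small and the large oscillations, and section 6 compares the results with (\ref{titze}).

\section{Scaled Equations and the Response of the Air Flow}

Map the glottis to $0\le x\le1$. Measure $t,\rho,u,A$ and $p-p_0$ in units of $\sqrt{m/\beta},\rho_0,c_0,A_0$ and $\rho_0c_0^2$. With $p=(\rho^\gamma-1)/\gamma$ and $c^2=\rho^{\gamma-1}$, the problem is
\begin{gather}
\eps(\rho A)_t+(\rho uA)_x=0,\qquad \eps u_t+uu_x+p_x/\rho=\eps\theta uA_t/A, \label{gas}\\
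\frac{u^2}{2}+\frac{c^2-1}{\gamma-1}=\frac{M^2}{2}\ \text{ at }x=0,\qquad \rho=1\ \text{ at }x=1, \label{bc}\\
A_{tt}+\eps dA_t+A-1-\tau A_{xx}=Gp,\qquad A_x=0\ \text{ at }x=0,1, \label{fold}
\end{gather}
where
\[
d=\frac{\alpha c_0}{2L\beta},\qquad \tau=\frac{\sigma}{4L^2\beta},\qquad G=\frac{S\rho_0c_0^2}{\beta A_0}.
\]
These three numbers do not involve $m$, so $\eps\to0$ is the limit $m\to\infty$ with all other data fixed. For $0<M<1$ and $k\ge1$ we write
\begin{gather*}
g=\frac{G}{1-M^2},\qquad K=gM^2,\qquad j=(1+\theta)gM,\qquad \chi=\frac{1+M^2}{1-M^2},\\
\tau_k=\tau k^2\pi^2,\qquad c_k=\frac{4}{k^2\pi^2}\ \ (k\text{ odd}),\qquad c_k=0\ \ (k\text{ even}).
\end{gather*}
Note that $\sum c_k=1/2$ and $K/\tau_1=q/q_c$. The letter $J$ denotes a compact subinterval of $(0,1)$.

Let $\zeta=\log A$. Eliminating $u_x$ from (\ref{gas}) gives
\begin{equation}
Gp_x=\frac{G\rho c^2}{c^2-u^2}\Big\{u^2\zeta_x+\eps\Big[\frac{u\rho_t}{\rho}-u_t+(1+\theta)u\zeta_t\Big]\Big\}. \label{px}
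\end{equation}
In the Riemann variables $W=(w_+,w_-)$, $w_\pm=u-M\pm2(c-1)/(\gamma-1)$, the system (\ref{gas}) reads
\begin{equation}
w_{\pm,x}+\eps h_\pm w_{\pm,t}=e_\pm\zeta_x+\eps f_\pm\zeta_t, \label{riem}
\end{equation}
where $h_\pm=(u\pm c)^{-1}$, $e_\pm=\mp cuh_\pm$ and $f_\pm=(\theta u\mp c)h_\pm$ are functions of $W$. For small $W$, (\ref{bc}) becomes
\begin{equation}
w_+=\kappa(w_-)w_-\ \text{ at }x=0,\qquad w_-=w_+\ \text{ at }x=1,\qquad \kappa(0)=\frac{1-M}{1+M}<1, \label{refl}
\end{equation}
with $\kappa$ smooth. Thus sound is damped by reflection at the entrance.

For solutions of frequency $\omega$ we rescale time, so that $\partial_t$ becomes $\omega\partial_t$ and $t\in\T=\mathbb R/2\pi\mathbb Z$. Let $X^n=L^\infty(0,1;H^n(\T))$ and $Y^n=L^2(0,1;H^n(\T))$. For $\zeta=\zeta_0(t)+\eta(x,t)$ put
\[
[\zeta]=\|\eta\|_{X^3}+\eps\|\eta_t\|_{Y^3}+\eps\|\zeta_0'\|_{H^3}.
\]
The next lemma uses an iteration familiar from forced periodic hyperbolic problems, see \cite{Qu}. What matters here is that its bound is uniform in $\eps$ and does not contain $\eta_x$.

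\begin{lem}\label{gaslem}
Let $M\in J$ and $0<\eps\le1$, and let $\omega$ lie in a compact subset of $(0,\infty)$. There are $\delta_0,C_0>0$ with the following property. If $[\zeta]\le\delta_0$ and $\|\eta_x\|_{Y^3}\le\delta_0$, then (\ref{riem})--(\ref{refl}) has exactly one periodic solution with $\|W\|_{X^3}\le C_0\delta_0$, and
\[
\|W\|_{X^3}\le C_0[\zeta].
\]
For fixed $\eps$, $W$ depends continuously on $(\zeta,M,\omega)$ in the uniform norm.
\end{lem}

\pf The functions $\hat w_\pm=w_\pm-e_\pm(0)\eta$ satisfy
\begin{equation}
\hat w_{\pm,x}+\eps\omega h_\pm\hat w_{\pm,t}=(e_\pm-e_\pm(0))\eta_x+\eps\omega\,(f_\pm\zeta_t-h_\pm e_\pm(0)\eta_t). \label{hat}
\end{equation}
Freeze $h,e,f,\kappa$ at a function $\bar W\in C([0,1];L^2)$ with $\|\bar W\|_{X^3}\le\varrho$. With $x$ as the evolution variable, (\ref{hat}) consists of two transport equations on $\T$. If $F$ is the right side, the energy estimate from either end $x_0$ gives
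\[
\|\hat w_\pm\|_{X^n}\le e^{C\varrho}\big(\|\hat w_\pm(x_0)\|_{H^n}+\|F\|_{Y^n}\big),\qquad n=0,3.
\]
Carry $w_+(0,\cdot)$ to the exit, reflect it, carry it back, and reflect again. This is an affine map on $H^n$ whose linear part has norm at most $(\kappa(0)+C\varrho)e^{2C\varrho}$, which is less than $1$ for small $\varrho$. So the frozen problem has a unique solution, and
\[
\|W\|_{X^3}\le C([\zeta]+\delta_0\varrho).
\]
With $C_0=2C$ and $\delta_0$ small, $\bar W\mapsto W$ preserves each ball of radius $\varrho\in[C_0[\zeta],C_0\delta_0]$.

In the equations for the difference of two images, the differences of the coefficients multiply $\hat w_t$, $\eta_x$, $\eps\zeta_t$, $\eps\eta_t$ and $w_-(0,\cdot)$. All of these are $O(\delta_0)$, in $L^2_xL^\infty_t$ or in $L^\infty_t$. The estimate with $n=0$ shows that the map contracts in $C([0,1];L^2)$, where the balls are closed. This gives existence, uniqueness and the bound.

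By (\ref{riem}), $W_x$ is bounded in $Y^2$, so $W$ stays in a compact subset of $C([0,1]\times\T)$. Continuity follows by passing to the limit in the equations and using uniqueness. \qed

\begin{rmk}\label{reg}
Suppose that $A,A_x,A_t\in Y^3$ and that $A$ solves (\ref{fold}) weakly with the pressure of Lemma \ref{gaslem}. Then $A_{xx}\in Y^2$, so $A\in H^1(0,1;H^3)$ and $A_x,W\in H^1(0,1;H^2)$. Hence $A_{tt},A_{xt},W_t$ are continuous, and by the equations so are $A_{xx},W_x$. The solution is classical.
\end{rmk}

\section{Linear Stability of the Flat Fold}

Linearize with $(\rho,u,A)=(1,M,1)+(r,v,a)(x)e^{\lambda t}$, and put $s=\eps\lambda$. In terms of $Q=v+M(r+a)$ and $B=Mv+r$,
\begin{gather}
s(r+a)+Q'=0,\qquad s(v-\theta Ma)+B'=0, \label{lg}\\
(\lambda^2+\eps d\lambda+1)a-\tau a''=Gr, \label{lf}\\
B(0)=r(1)=0,\qquad a'(0)=a'(1)=0. \label{lb}
\end{gather}
We first ignore (\ref{lb}), as in \cite{XHQ}.

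\begin{prop}\label{fourier}
Let $0<M<1$ and $\eps,d>0$. System (\ref{lg})--(\ref{lf}) has a nonzero solution proportional to $e^{ikx}$, with $k$ real and $\lambda$ imaginary and nonzero, if and only if $\theta M(1+M)=1$.
\end{prop}

\pf With $\Sigma=s+iMk$, the determinant of the system vanishes when
\[
(\Sigma^2+k^2)(\lambda^2+\eps d\lambda+1+\tau k^2)+G(\Sigma^2+i\theta Mks)=0.
\]
For imaginary $\lambda\ne0$, the imaginary part gives $\Sigma^2=-k^2$. So $s=i(\pm1-M)k$ and $k\ne0$. The real part then gives $1+\theta M(\pm1-M)=0$, and only the lower sign is possible. \qed

\begin{rmk}
For $\theta=1$ the exceptional Mach number is $(\sqrt5-1)/2$. Proposition 3.1 of \cite{XHQ} asserts that such modes exist at any Mach number if $\alpha$ is small. The discrepancy arises in equation (3.7) of that paper, where $u_0\rho_0\hat A_t$ should read $u_0\rho_0\hat A_{tx}$.
\end{rmk}

We now impose (\ref{lb}), and call the flat fold {\it stable} if there is no eigenvalue with $\re\lambda\ge0$. In this section $\|\cdot\|$ is the norm of $L^2(0,1)$.

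The linearization of (\ref{hat}) is
\begin{equation}
\hat w_\pm'+sh_\pm\hat w_\pm=s(f_\pm-h_\pm e_\pm)a,\qquad \hat w_\pm=v\pm r-e_\pm a, \label{lhat}
\end{equation}
with coefficients taken at $W=0$. Integrate $\hat w_+$ to the right and $\hat w_-$ to the left. If $\re s\ge0$, the kernels are bounded by $1$, and the round trip factor $\kappa(0)e^{-s(h_+-h_-)}$ has modulus at most $\kappa(0)$. Hence for $M\in J$, and for $\re s\ge0$ or $|s|$ small, $(r,v)$ is uniquely determined by $a$, is analytic in $(s,M)$, and satisfies
\begin{equation}
\|(r,v)\|_\infty\le C(\|a\|_\infty+|s|\,\|a\|). \label{gest}
\end{equation}
Linearizing (\ref{px}) and using $r(1)=0$ gives
\[
Gr=K(a-a(1))-s\int_x^1N,\qquad N=g\,[Mr-v+(1+\theta)Ma].
\]
So the eigenvalue problem is
\begin{equation}
\begin{gathered}
\cP(\lambda,M)a:=(\lambda^2+\eps d\lambda+\cL)a+s\int_x^1N=0,\\
\cL a=a-\tau a''-K(a-a(1)),
\end{gathered}\label{pencil}
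\end{equation}
on the functions in $H^2(0,1)$ with $a'(0)=a'(1)=0$.

Write $a=\sum_{k\ge0}a_k\cos k\pi x$, and suppose that $K\ne\tau_k$ for all $k$. Then $\cL$ has simple eigenvalues $\omega_k^2$, eigenfunctions $\phi_k$ and dual functionals $\ell_k$ given by
\begin{align*}
\omega_0^2&=1,&\phi_0&=1,&\ell_0(a)&=a_0-\textstyle\sum_{k\ge1}\gamma_ka_k,\\
\omega_k^2&=1+\tau_k-K,&\phi_k&=\cos k\pi x+\gamma_k,&\ell_k(a)&=a_k\qquad(k\ge1),
\end{align*}
where $\gamma_k=(-1)^kK/(\tau_k-K)$. One has $a=\sum\ell_k(a)\phi_k$. Integration by parts gives, for $k\ge1$,
\begin{equation}
\ell_k\Big(\int_x^1N\Big)=\frac{N_k}{k\pi},\qquad N_k=2\int_0^1N\sin k\pi x\,dx. \label{coef}
\end{equation}

At $s=0$ we have $v=-r/M$, hence $N=gM\chi(a-a(1))+ja$. Let $d_k=-\ell_k(\int_x^1N)$, with $N$ evaluated at $s=0$ and $a=\phi_k$. From (\ref{coef}),
\begin{align}
d_k&=c_k\,gM\left[\frac{(1+\theta)K}{\tau_k-K}-\chi\right]\qquad(k\ge1), \label{dk}\\
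d_0&=-j\sum_{k\ge1}\frac{c_k\tau_k}{\tau_k-K}=-j\,\frac{\tan(\nu/2)}{\nu},\qquad\nu=\sqrt{K/\tau}. \label{d0}
\end{align}
These are the negative dampings that the flow supplies to the modes. To use them we must control high frequencies uniformly in $\eps$.

\begin{lem}\label{high}
Let $M\in J$ and $0<\eps\le1$. There are $\Lambda$ and $C$, independent of $M$ and $\eps$, such that for $|\lambda|\ge\Lambda$, $\re\lambda\ge0$ and any $N\in L^2$, the equation $(\lambda^2+\eps d\lambda+\cL)a=-s\int_x^1N$ has a unique solution, and
\[
|\lambda|\,\|a\|+|\lambda|^{1/2}\|a\|_\infty+\|a'\|\le C\|N\|.
\]
\end{lem}

\pf Put $p_k=\lambda^2+\eps d\lambda+\omega_k^2$. The cosine coefficients satisfy
\[
p_ka_k=-\frac{sN_k}{k\pi}\quad(k\ge1),\qquad p_0a_0=-K\sum_{k\ge1}(-1)^ka_k-s\int_0^1xN\,dx.
\]
If $\omega_k^2>0$ and $\re\lambda\ge0$, then
\begin{equation}
|p_k|\ge\eps d|\lambda|=d|s|, \label{damp}
\end{equation}
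because $\re(p_k/\lambda)\ge\eps d$ for $\lambda\neq0$. Let $|\lambda|$ be large. If $\omega_k^2\le|\lambda|^2/2$, then $|p_k|\ge|\lambda|^2/4$. Otherwise $k\ge|\lambda|/C$ and we use (\ref{damp}). In both cases $|a_k|\le C|N_k|/(k+|\lambda|)$ for $k\ge1$. It follows that $\sum_{k\ge1}|a_k|\le C|\lambda|^{-1/2}\|N\|$ and $|a_0|\le C\|N\|/|\lambda|$, which gives the estimate. \qed

Let $M_c$ be the Mach number at which $K=\tau_1$. There the frequencies $\omega_0$ and $\omega_1$ coincide.

\begin{prop}\label{onset}
Fix $d,\tau,G>0$.

(a) The equation $d_1(M)=d$, which is (\ref{main}), has exactly one root $M_*$ in $(0,M_c)$. Let $M_*<M_1<M_c$. For all small $\eps$ there is $M_\eps=M_*+O(\eps)$ such that:
\begin{itemize}
\item the flat fold is stable for all $0<M<M_\eps$;
\item for $M_\eps\le M\le M_1$, the eigenvalues with $\re\lambda\ge0$ are one simple pair $\lambda(M),\overline{\lambda(M)}$, and $\re\lambda(M)>0$ if $M>M_\eps$;
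\item $\lambda(M_\eps)=i\omega_\eps$ with $\omega_\eps=\omega_1(M_*)+O(\eps)$, and $\re\lambda'(M_\eps)>0$.
\end{itemize}

(b) Fix any $M\in(0,1)$ with $K\ne\tau_k$ and $K\ne1+\tau_k$ for all $k\ge1$. For small $\eps$, the flat fold is stable if $K<1+\tau_1$ and $d>\sup_{k\ge0}d_k$. There is an eigenvalue with $\re\lambda>0$ if $K>1+\tau_1$ or $d<\sup_{k\ge0}d_k$.
\end{prop}

\pf {\it Step 1: large eigenvalues.} Let $M\in J$, $\re\lambda\ge0$ and $|\lambda|\ge\Lambda$. For an eigenfunction, (\ref{gest}) and Lemma \ref{high} give
\[
\|N\|\le C(|\lambda|^{-1/2}+\eps)\|N\|.
\]
After enlarging $\Lambda$, and for $\eps$ small, this forces $N=0$ and $a=0$.

{\it Step 2: bounded eigenvalues.} Suppose that $K$ avoids all $\tau_k$ and $1+\tau_k$ on $J$. For $|\lambda|\le\Lambda$, $s$ is small, and $a\mapsto\cL a+s\int_x^1N$ is an analytic perturbation of $\cL$. By the perturbation theory of simple eigenvalues \cite[Ch.~VII]{Ka}, its eigenvalues in any fixed disc are among finitely many simple ones, which are analytic in $(s,M)$ and satisfy
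\[
E_k(s,M)=\omega_k^2-sd_k+O(s^2).
\]
Thus $\lambda$ is an eigenvalue of (\ref{pencil}) exactly when one of the functions
\[
\Delta_k(\lambda,M)=\lambda^2+\eps d\lambda+E_k(\eps\lambda,M)
\]
vanishes. Since $\omega_k\ne0$, Rouch\'e's theorem and the implicit function theorem give two simple roots, smooth in $(\eps,M)$:
\begin{equation}
\lambda=\pm i\omega_k+\tfrac{\eps}{2}(d_k-d)+O(\eps^2). \label{roots}
\end{equation}
As $\Lambda$ can be taken large enough to include any given $k$, this proves (b).

{\it Step 3: the crossing.} Let $0<K<\tau_1$. Then $d_0<0$, and $d_k=0$ for even $k\ge2$. For odd $k\ge3$ we have $d_k<0$, since $(1+\theta)K/(\tau_k-K)<1/4<\chi$.

Because $\chi=1+2K/G$, the bracket in $d_1$ is a convex function of $K$. It equals $-1$ at $K=0$ and tends to $+\infty$ as $K\to\tau_1$. So it has one zero, beyond which it has positive derivative. Both $K$ and $gM$ increase with $M$. Hence $d_1-d$ has exactly one zero $M_*$, and $d_1'(M_*)>0$.

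By (\ref{roots}), for $k=1$ the function $\eps^{-1}\re\lambda$ equals $(d_1-d)/2+O(\eps)$ in $C^1(J)$. This proves (a) on $J=[M_0,M_1]$ for any fixed $M_0\in(0,M_*)$.

{\it Step 4: small Mach numbers.} It remains to find $M_0$, independent of $\eps$, such that the fold is stable for $0<M\le M_0$. Suppose $\re\lambda\ge0$. Integrate $\re(B\bar Q)'$ using (\ref{lg}), and evaluate $\int a\bar r$ from (\ref{lf}). The result is
\begin{equation}
(\re s)\,\mathcal E+\frac dG|s|^2\|a\|^2+M|v(1)|^2=-M^2\re(v\bar a)(1)+\theta M\re\Big(s\int_0^1a\bar Q\Big), \label{energy}
\end{equation}
where, for small $M$,
\[
\mathcal E=\|(r,v)\|^2+2M\re\int_0^1(r+a)\bar v+\frac{(1+|\lambda|^2)\|a\|^2+\tau\|a'\|^2}{G}\ge\frac12\|(r,v)\|^2 .
\]
Put $Z^2=(\re s)\mathcal E+|s|^2\|a\|^2$. We claim that
\begin{equation}
\|(r,v,Q)\|\le C(Z+|v(1)|+M\|a\|_\infty). \label{claim}
\end{equation}
For $\re s\ge1$ this follows from the lower bound on $\mathcal E$. For $\re s\le1$, integrate both equations (\ref{lhat}) from $x=1$ and use $e_\pm=O(M)$.

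Insert (\ref{claim}) in (\ref{energy}). For small $M$, Young's inequality gives
\[
Z^2+M|v(1)|^2\le CM^3\|a\|_\infty^2.
\]
By (\ref{claim}) again, $\|N\|\le CM\|a\|_\infty$. Now apply $\ell_k$ to (\ref{pencil}). By (\ref{damp}), $|\ell_k(a)|\le d^{-1}|\ell_k(\int_x^1N)|$. Summing with (\ref{coef}) gives
\[
\|a\|_\infty\le C\|N\|\le CM\|a\|_\infty,
\]
where $C$ is independent of $\eps$ and $M$. For small $M$ we conclude that $a=0$, and then $r=v=0$. \qed

\begin{rmk}
The threshold satisfies $q_c/(2+\theta)<q<q_c$ and increases with the damping. The flow pushes $\omega_1$ down toward $\omega_0$, and this produces the pole in $d_1$. It is the synchronization mechanism of \cite{ZNB} and \cite{MM}, here with a closed formula. The term $uA_t/A$, regarded as essential in \cite{XHQ} and \cite{LQX}, lowers the threshold, but onset also occurs for $\theta=0$.
\end{rmk}

\section{Bifurcation into Periodic Motion}

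The air equations are quasilinear, and linearizing them loses a derivative. We therefore solve for the high time harmonics with Lemma \ref{high}, which regains it, and use $\cP$ only for finitely many low harmonics.

\begin{prop}\label{hopf}
In Proposition \ref{onset}(a), fix $\eps$ small. Let $\phi$ be the eigenfunction for $i\omega_\eps$ with $\ell_1(\phi)=1$. For every small $\delta>0$ there are $(M,\omega)=(M_\eps,\omega_\eps)+O(\delta)$ and a classical solution of (\ref{gas})--(\ref{fold}) of period $2\pi/\omega$ such that, uniformly,
\[
A=1+2\delta\re\big(\phi(x)e^{i\omega t}\big)+o(\delta).
\]
\end{prop}

\pf Write $A=1+\delta z$ with $z=\sum\hat z_n(x)e^{int}$ real, and let $z^*=2\re(\phi e^{it})$. Let $\cC$ be the set of $(z,M,\omega)$ with
\[
[z]:=\|z\|_{X^3}+\eps\|z_t\|_{Y^3}\le C_1:=2[z^*]+2,\qquad \|z_x\|_{Y^3}\le C_2,
\]
and with $(M,\omega)$ in a small closed disc about $(M_\eps,\omega_\eps)$. The set $\cC$ is convex and compact in the uniform topology. Below, $C$ is independent of $\eps,C_1,C_2$, while $O(\delta)$ may depend on them.

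Lemma \ref{gaslem}, with $\zeta_0=0$, gives an air flow with $\|W/\delta\|_{X^3}\le C[z]+O(\delta)$. By (\ref{px}),
\[
Gp_x/\delta=Kz_x+\eps R,\qquad\|R\|_{Y^2}\le C[z]+O(\delta).
\]
Also, $W/\delta$ solves the linearized air equations up to errors $O(\delta)$ in $Y^0$ and in the boundary data. Let $r[a]$ be the solution of the linear air problem at $s=i\eps n\omega$. Then, for each fixed $n$,
\[
F_n:=G(\hat p_n/\delta-r[\hat z_n])=O(\delta)\quad\text{in }L^2.
\]
The $n$th harmonic of (\ref{fold}), with $\lambda=in\omega$, can be written in either of two forms:
\begin{equation}
(\lambda^2+\eps d\lambda+\cL)\hat z_n=-\eps\int_x^1\hat R_n,\qquad\qquad \cP(\lambda,M)\hat z_n=F_n. \label{two}
\end{equation}
We define a map $(z,M,\omega)\mapsto(\tilde z,\tilde M,\tilde\omega)$ by computing the right sides from $(z,M,\omega)$ and solving as follows.

{\it Harmonics $|n|>n_0$.} Solve the first form by Lemma \ref{high}, with $N=\hat R_n/\lambda$. By Parseval's identity, the sum $z^h$ of these harmonics satisfies
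\[
\|z^h_t\|_{Y^3}+\|z^h_x\|_{Y^3}+n_0^{1/2}\|z^h\|_{X^3}\le C\|R\|_{Y^2}.
\]
For $n_0$ large and $\eps$ small, $[z^h]\le\frac12[z]+O(\delta)$ and $\|z_x^h\|_{Y^3}\le CC_1+O(\delta)$.

{\it Harmonics $|n|\le n_0$, $n\ne\pm1$.} Solve the second form. The operator $\cP$ is Fredholm of index zero. At the center of the disc it is injective by Proposition \ref{onset}, so it is invertible on a small disc. These harmonics are $O(\delta)$ in $H^2$.

{\it Harmonics $n=\pm1$.} Let $\phi(s,M)$ be the eigenfunction for $E_1$ with $\ell_1=1$. For $\ell_1(\psi)=0$, consider
\[
(\psi,\omega,M)\mapsto\cP(i\omega,M)\big(\phi(i\eps\omega,M)+\psi\big)=\Delta_1(i\omega,M)\,\phi(i\eps\omega,M)+\cP(i\omega,M)\psi .
\]
Its derivative at $(0,\omega_\eps,M_\eps)$ is
\[
(\dot\psi,\dot\omega,\dot M)\mapsto\cP\dot\psi+\partial_\lambda\Delta_1\,\big(i\dot\omega-\lambda'(M_\eps)\dot M\big)\phi .
\]
Since $E_1$ is simple, the first term is an isomorphism onto a complement of $\mathbb C\phi$. Since $\partial_\lambda\Delta_1\ne0$ and $\re\lambda'(M_\eps)\ne0$, the second maps $\mathbb R^2$ onto $\mathbb C\phi$. By the inverse function theorem we can solve $\cP(i\tilde\omega,\tilde M)\hat{\tilde z}_1=F_1$ with
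\[
(\hat{\tilde z}_1,\tilde M,\tilde\omega)=(\phi,M_\eps,\omega_\eps)+O(\delta).
\]
The harmonic $n=-1$ is the complex conjugate.

Altogether $[\tilde z]\le[z^*]+C_1/2+O(\delta)\le C_1$. Choosing $C_2$ large and then $\delta$ small, the map sends $\cC$ into itself. It is continuous: along a convergent sequence, $p$ converges uniformly by Lemma \ref{gaslem}, so $R$ converges weakly and each harmonic of $\tilde z$ converges weakly. Compactness of $\cC$ makes the convergence uniform.

Schauder's theorem gives a fixed point. It solves (\ref{two}) for all $n$, and is classical by Remark \ref{reg}. The second form of (\ref{two}) shows that $\hat z_n\to0$ as $\delta\to0$ for each $n\ne\pm1$. By compactness, $z\to z^*$ uniformly. \qed

\section{Oscillations of Finite Amplitude}

At $\eps=0$, the nonlinear system has the exact solutions
\[
\rho=1,\qquad u=M,\qquad A=y(t):=1+b\cos t,\qquad 0<b<1.
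\]
Following Poincar\'e's small parameter method, we ask for which damping such a solution persists. The difficulty is that infinitely many fold modes are driven parametrically by $y$ while being only weakly damped.

Fix $M,\tau,G,b$. Let $\langle\cdot,\cdot\rangle$ be the inner product on $\T$ with normalized measure, and put
\[
\xi=y'/y,\qquad \cH=-\partial_t^2+K/y\ \text{ on }\T,\qquad \varpi=1-\sqrt{1-b^2}.
\]
Direct integration gives $\langle\xi,y'\rangle=\varpi$ and $\langle\xi,\xi\rangle=\varpi/\sqrt{1-b^2}$. We assume the nonresonance condition
\begin{equation}
\inf_{k\ge1}\ k\cdot\operatorname{dist}(1+\tau_k,\operatorname{spec}\cH)>0, \label{NR}
\end{equation}
and define
\begin{equation}
D=\frac{j}{b^2}\,(2K\Phi-\varpi),\qquad\Phi=\sum_{k\ge1}c_k\big\langle\xi,(\cH-1-\tau_k)^{-1}\xi\big\rangle. \label{D}
\end{equation}
Since $\xi$ is smooth, (\ref{NR}) makes this series converge absolutely, also after expansion in the eigenfunctions of $\cH$.

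\begin{prop}\label{large}
Let $b,M\in(0,1)$ and $G>0$.

(a) Suppose that (\ref{NR}) holds and $D>0$. For every small $\eps$ there are $d=D+o(1)$, $\omega=1+o(\eps)$ and a classical solution of (\ref{gas})--(\ref{fold}) of period $2\pi/\omega$ such that, uniformly,
\[
A=1+b\cos\omega t+O(\eps),\qquad(\rho,u)=(1,M)+O(\eps).
\]

(b) Condition (\ref{NR}) holds for almost every $\tau>0$. For each $d_*\ge0$, the set of $\tau>0$ with $D>d_*$ has Lebesgue measure
\begin{equation}
\frac{K}{12\sqrt{1-b^2}}\cdot\frac{\varpi}{\varpi+d_*b^2/j}. \label{measure}
\end{equation}
\end{prop}

We first invert the operators that govern the fold modes. Let $\omega^2=1+\eps\Omega$ with $|\Omega|\le1$, and let $D/2\le d\le2D$. Put
\[
H_k=\omega^2\partial_t^2+\eps d\omega\partial_t+1+\tau_k-\frac Ky,\qquad
\Theta_k=\begin{cases}k,&k\le\eps^{-3/10},\\ (\eps k)^{-1},&k>\eps^{-3/10}.\end{cases}
\]
Then $\eps k\Theta_k\le1$, and $\sum_k(\eps\Theta_k)^2\to0$ as $\eps\to0$.

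\begin{lem}\label{hill}
Assume (\ref{NR}). For small $\eps$, every $H_k$ is invertible on periodic functions. Uniformly in $k,\eps,\Omega,d$,
\[
\|H_k^{-1}F\|_{H^{2+i}}\le Ck^i\Theta_k\|F\|_{H^2}\quad(i=0,1,2),\qquad\|H_k^{-1}\xi\|_{H^4}\le Ck^{-2}.
\]
\end{lem}

\pf We first show that $\|H_k^{-1}\|\le C\Theta_k$ on $L^2(\T)$.

Let $k\le\eps^{-3/10}$. By (\ref{NR}), $(1+\tau_k-\cH)^{-1}$ has norm at most $Ck$ on $L^2$, and at most $Ck^3$ from $L^2$ to $H^2$. The operator $H_k$ differs from $1+\tau_k-\cH$ by $O(\eps)$ as a map from $H^2$ to $L^2$. Since $\eps k^3\le\eps^{1/10}$, a Neumann series gives the bound.

Let $k>\eps^{-3/10}$. For real $w$, write $H_kw=F$ as
\[
w''+\frac{\eps d}{\omega}w'+Vw=\frac{F}{\omega^2},
\]
where $V\asymp k^2$ has bounded derivatives. We use the multiplier of the classical adiabatic invariant. Let $\varphi=V^{-1/2}$, so that $\varphi\asymp k^{-1}$ and its derivatives are $O(k^{-3})$. Multiply by $2\varphi w'-\varphi'w$ and integrate over $\T$. The terms containing $V$ cancel, leaving
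\[
\frac{2\eps d}{\omega}\int\varphi w'^2=\frac12\int\Big(\varphi'''-\frac{\eps d}{\omega}\varphi''\Big)w^2+\frac1{\omega^2}\int F(2\varphi w'-\varphi'w).
\]
Multiplying by $w$ instead gives $\int Vw^2=\int w'^2+\omega^{-2}\int Fw$. For $Z=\|w'\|+k\|w\|$ these two identities yield
\[
\eps Z^2\le Ck^{-4}Z^2+C\|F\|Z.
\]
As $k^{-4}<\eps^{6/5}$, we get $Z\le C\|F\|/\eps$. So $H_k$ is injective, hence invertible, with the stated bound.

Now write $H_k=1+\tau_k-\cH_\eps$. The operator $\cH_\eps$ commutes with $H_k$. Since $K/y>0$, it is an isomorphism from $H^{n+2}$ to $H^n$, with bounds uniform in $\eps$. This gives the case $i=0$. The identity $\cH_\eps w=(1+\tau_k)w-F$ gives $i=2$, and interpolation gives $i=1$. Finally,
\[
H_k^{-1}\xi=\sum_{l=0}^3\frac{\cH_\eps^l\xi}{(1+\tau_k)^{l+1}}+\frac{H_k^{-1}\cH_\eps^4\xi}{(1+\tau_k)^4}.
\]
Since $\Theta_k\le k^{7/3}$, this is $O(k^{-2})$ in $H^4$. \qed

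\noindent{\it Proof of Proposition \ref{large}(a):} Write $A=y+\eps z$ with $z=\sum_{k\ge0}z_k(t)\cos k\pi x$. Define $R$ by
\begin{equation}
Gp_x=\eps\,(Kz_x/y+j\xi+\eps R), \label{Rdef}
\end{equation}
and let $R_k=2\int_0^1R\sin k\pi x\,dx$. Since $p=0$ at $x=1$, the modes $k\ge1$ of (\ref{fold}) are
\begin{equation}
H_kz_k=-jc_k\xi-\frac{\eps R_k}{k\pi}. \label{modek}
\end{equation}
The mean of $Gp$ is $-\int_0^1xGp_x\,dx$. So the mean of (\ref{fold}) is
\[
\omega^2z_0''+\eps d\omega z_0'+z_0+\Omega y''+d\omega y'=-\frac Ky\sum_{k\ge1}(-1)^kz_k-\frac j2\xi-\eps\int_0^1xR\,dx.
\]
Dividing by $\omega^2$ and collecting the terms of order $\eps$ into $R_0$, we write it as
\begin{equation}
z_0''+z_0+\Omega y''+dy'=-\frac Ky\sum_{k\ge1}(-1)^kz_k-\frac j2\xi+\eps R_0. \label{mode0}
\end{equation}
Here $R_0$ involves $z_0$, $z_0'$, $z(1,\cdot)$, $\int xR$ and the parameters, but not $z_0''$. The left side of (\ref{mode0}) is an isomorphism from the triples $(z_0,\Omega,d)$, with $z_0\in H^4$ orthogonal to $\cos t$ and $\sin t$, onto $H^2$.

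At $\eps=0$, (\ref{modek}) gives $z_k^0=jc_k(\cH-1-\tau_k)^{-1}\xi$. The right side of (\ref{mode0}) is then odd in $t$, so $\Omega=0$. Pairing with $y'$ gives $db^2/2=j(K\Phi-\varpi/2)$, that is, $d=D$. Call this limiting solution $z^0$.

Let $\cC$ be the set of $(z,\Omega,d)$ with $|\Omega|\le1$, $D/2\le d\le2D$, and
\[
\|z-z^0\|_{X^3}+\|z_x-z_x^0\|_{Y^2}\le1,\qquad\|z_x\|_{Y^3}+\|z_t\|_{Y^3}\le C_2.
\]
It is convex and compact in the uniform topology. We take $\eps$ small in terms of $C_2$, and the constants $C$ below are independent of $C_2$.

Apply Lemma \ref{gaslem} with $\zeta_0=\log y$ and $\eta=\log(1+\eps z/y)$. We have $\|\eta_x\|_{Y^3}\le C\eps C_2$ and
\[
[\zeta]\le C\eps+C\eps^2(1+C_2)\le C\eps.
\]
Hence $\|W\|_{X^3}\le C\eps$. Now compare (\ref{px}) with (\ref{Rdef}), using $\zeta_x=\eps z_x/A$.
\begin{itemize}
\item The coefficient of $\eps z_x$ is $K/y+O(\eps)$ in $X^2$.
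\item The term in $\zeta_t$ is $\eps j\xi+O(\eps^2)$ in $X^2$.
\item The terms in $\rho_t$ and $u_t$ are $O(\eps^2)$ in $X^2$.
\end{itemize}
Therefore $\|R\|_{Y^2}+\|R_0\|_{H^2}\le C$.

Define $\tilde z_k$, $k\ge1$, by solving (\ref{modek}) with this $R$. Then define $(\tilde z_0,\tilde\Omega,\tilde d)$ by solving (\ref{mode0}), with $\tilde z_k$ in the sum and the old $R_0$.

The part $-jc_kH_k^{-1}\xi$ of $\tilde z_k$ is $O(k^{-4})$ in $H^4$, and tends to $z_k^0$ in $H^4$ for each $k$. So its sum converges in all the norms defining $\cC$, uniformly in $(\Omega,d)$. The other part, $z_k^R=-\eps H_k^{-1}R_k/(k\pi)$, satisfies
\[
\|z^R_k\|_{H^{2+i}}\le C\eps\Theta_kk^{i-1}\|R_k\|_{H^2},\qquad i=0,1,2,
\]
by Lemma \ref{hill}. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{gather*}
\sum_{k\ge1}\|z_k^R\|_{H^3}+\|z_x^R\|_{Y^2}\le C\Big(\sum_k(\eps\Theta_k)^2\Big)^{1/2}\to0,\\
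\|z_x^R\|_{Y^3}+\|z_t^R\|_{Y^3}\le C\sup_k\eps k\Theta_k\le C.
\end{gather*}
It follows from (\ref{mode0}) that $(\tilde z_0,\tilde\Omega,\tilde d)\to(z_0^0,0,D)$ in $H^4\times\mathbb R^2$, uniformly on $\cC$.

So, for $C_2$ large and then $\eps$ small, the map sends $\cC$ into itself. It is continuous by the argument of section 4. Schauder's theorem gives a fixed point, which is a classical solution by Remark \ref{reg} and has the stated asymptotics. \qed

\noindent{\it Proof of Proposition \ref{large}(b):} Let $(\mu_l,\psi_l)$ be the normalized eigenpairs of $\cH$, chosen even or odd. They do not depend on $\tau$. For $\tau$ in a bounded interval and each $k$, only $O(k)$ of the $\mu_l$ can lie within $1/k$ of $1+\tau_k$. Each does so on a set of $\tau$ of length $O(k^{-3})$. Since $\sum k^{-2}<\infty$, the Borel--Cantelli lemma gives (\ref{NR}) almost everywhere, after removing the countable set of exact resonances.

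Since $\xi$ is odd, only odd $\psi_l$ contribute to $\Phi$, and for these $\mu_l>1$. Thus
\[
\Phi(\tau)=\sum_{k,l}\frac{m_{kl}}{t_{kl}-\tau},\qquad m_{kl}=\frac{c_k\langle\xi,\psi_l\rangle^2}{k^2\pi^2}\ge0,\qquad t_{kl}=\frac{\mu_l-1}{k^2\pi^2}>0.
\]
The total mass is $\sum m_{kl}=\langle\xi,\xi\rangle/24$.

We use Boole's identity, see \cite{Lo}: for a finite sum $\sum m_i/(t_i-\tau)$ with $m_i>0$, and for $Y>0$, the subsets of $\mathbb R$ where the sum is $>Y$ and $<-Y$ each have measure $Y^{-1}\sum m_i$. Applied to differences of partial sums, it shows that our series converges in measure on $\mathbb R$. Hence the identity holds for $\Phi$ too:
\[
|\{\tau\in\mathbb R:\Phi(\tau)>Y\}|=\frac{\langle\xi,\xi\rangle}{24Y}.
\]
The inequality $D>d_*$ means $\Phi>Y$ with $Y=(\varpi+d_*b^2/j)/(2K)$. Since $(\cH-1)y'=K\xi$ and $\sum c_k=1/2$, we have $\Phi(0)=\varpi/(2K)\le Y$. Also $\Phi(\tau)\le\Phi(0)$ for $\tau\le0$. So the whole set lies in $\tau>0$, and its measure is (\ref{measure}). \qed

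\begin{rmk}
The measure (\ref{measure}) is positive for all $b$, $M$ and $d_*$. Thus, for suitable tensions, the flow sustains oscillations that come arbitrarily close to closure, against arbitrarily large values of $d$. In part (a) the amplitude is prescribed and the damping is solved for. We do not claim that these solutions connect to those of section 4.
\end{rmk}

\section{Comparison with the Titze Model}

The solutions of section 5 are built on the mode $k=0$, whose growth rate by (\ref{roots}) is $\eps(d_0-d)/2+O(\eps^2)$. Its eigenfunction is $1+s\psi+O(s^2)$, where by (\ref{pencil})
\[
-\tau\psi''-K(\psi-\psi(1))+d_0=j(x-1),\qquad\psi'(0)=\psi'(1)=0.
\]
Differentiating and solving, we find
\[
\psi'(x)=\frac jK\left[\frac{\cos\nu(x-\frac12)}{\cos(\nu/2)}-1\right],\qquad\psi(0)-\psi(1)=\frac{j+2d_0}{K}.
\]
Up to $O(\eps^2)$, this mode is $e^{\lambda(t+\eps\psi(x))}$. All points of the fold perform the same motion with a delay, which is Titze's surface wave. In physical units the exit lags the entrance by
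\[
T=\frac{2L}{c_0}\big(\psi(0)-\psi(1)\big)=\frac{2L(1+\theta)}{U}\left[1-\frac{2\tan(\nu/2)}{\nu}\right].
\]
For a rectangular section $A_0/S=h_0$, and the neutral condition $d=d_0$ becomes
\begin{equation}
\alpha=\frac{q}{2h_0}\left[T-(1+\theta)\frac{2L}{U}\right]. \label{gen}
\end{equation}
At small Mach number $q/2\approx P_s$. So (\ref{gen}) is Titze's condition (\ref{titze}), corrected for compressibility and for the transit time of the air. The lag $T$ is now determined by the tension and the flow.

There is one further difference. Since $d_0>0$ requires $\nu>\pi$, that is $q>q_c$, the Titze mode cannot be the first to lose stability. In this model onset comes earlier, through the mode $k=1$, at the threshold (\ref{main}).

\end{document}
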